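\documentclass[prd,aps,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\title{Exact classification of anomaly-free $U(1)'$ 2HDMs with a type-I seesaw mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two-Higgs-doublet models (2HDMs) with a gauged abelian flavor symmetry have so far been classified by computer, and for at most two right-handed neutrinos in published lists. We solve the problem analytically. With two right-handed neutrinos there are exactly 24 models rather than the 16 known ones, and 22 of them can reproduce the fermion masses and mixings exactly, for either neutrino ordering. With three there are exactly 221 models. For each we derive the necessary and sufficient condition that it places on masses and mixings: 160 can fit the oscillation data and 61 cannot. We also determine all charges of Standard Model fields that are possible when the number of right-handed neutrinos is left free.
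\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Nothing in the Standard Model (SM) fixes the number of Higgs doublets, and the 2HDM has long been the standard setting in which to vary it \cite{Lee,Review}. Its Yukawa sector needs a symmetry, both to reduce the number of parameters and to control flavor-changing neutral currents (FCNCs). Natural flavor conservation \cite{GW} and the Branco--Grimus--Lavoura (BGL) models \cite{BGL} are the familiar examples, and all abelian options for the quarks were found in Ref.~\cite{FS}.

If the symmetry is gauged, its anomalies must cancel. The anomaly equations for the SM fermions and three right-handed neutrinos have been solved in general \cite{AGT}, but most solutions forbid realistic renormalizable mass matrices. For two doublets, the two requirements were combined in Ref.~\cite{NOPS} without neutrino masses. Ordell, Pasechnik and Ser\^odio \cite{OPS} then added a type-I seesaw mechanism \cite{Minkowski} with $N=2$ right-handed neutrinos. They obtained 16 models, of which 11 passed a numerical scan. A footnote of theirs reports over 200 models for $N=3$, without listing them. The three that have BGL quark textures were given in Ref.~\cite{nuBGL}. Neutrino predictions have also been worked out for particular symmetries, such as combinations of baryon and lepton numbers with one doublet \cite{AHK} and $L_\alpha-L_\beta$ with two \cite{LN}.

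Here we keep the framework of Ref.~\cite{OPS} and replace both the enumeration and the fit of masses and mixings by derivations. For $N=2$ we find eight further models. For $N=3$ we give the complete list, including models with a massless neutrino, and the exact prediction of every member. This excludes 61 models, among them two of the three in Ref.~\cite{nuBGL}. For unrestricted $N$ we find a simple criterion for the allowed charges of the SM fields.

Section~\ref{s:Lag} defines the models, and Sec.~\ref{s:Proc} simplifies the anomaly conditions. In Sec.~\ref{s:Models} we derive the lists of candidates. Section~\ref{s:Fit} shows that every candidate is valid and finds its predictions. These are compared with data in Sec.~\ref{s:Comp}, and we conclude in Sec.~\ref{s:Concl}.

\section{Model specifics}\label{s:Lag}

The gauge group is that of the SM times $U(1)'$, with charge $X$. The scalars are two doublets $\Phi_{1,2}$ and a singlet $S$, all with non-zero vacuum expectation values. The Yukawa sector is
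\begin{align}
-\mathcal L_Y={}&\overline{q_L}\Gamma_a\Phi_a d_R+\overline{q_L}\Delta_a\tilde\Phi_a u_R
+\overline{\ell_L}\Pi_a\Phi_a e_R\nonumber\\
&+\overline{\ell_L}\Sigma_a\tilde\Phi_a\nu_R
+\tfrac12\overline{\nu_R^c}(A+BS+CS^*)\nu_R\nonumber\\
&+\mathrm{H.c.},
\end{align}
where every gauge-invariant entry is a free complex parameter. It gives mass matrices $M_d$, $M_u$, $M_e$, $m_D$ and $M_R$. We work at tree level and at leading order in the seesaw expansion, with
\begin{equation}
M_\nu=-m_DM_R^{-1}m_D^T,\qquad H_f=M_fM_f^\dagger .
\end{equation}

As in Ref.~\cite{OPS}, $S$ is charged, and the potential couples $\Phi_1^\dagger\Phi_2$ to one of $S$, $S^*$, $S^2$, $S^{*2}$. Textures and anomaly cancellation are unchanged if we rescale $X$, add a multiple of hypercharge to it, or rename $S\leftrightarrow S^*$. We can therefore set
\begin{equation}\label{norm}
X_{\Phi_1}=0,\quad X_{\Phi_2}=1,\quad X_S=s\in\{1,\tfrac12\}.
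\end{equation}
The first two operations account for the two free parameters in the charge tables of Ref.~\cite{OPS}. Denoting the fermion charges by $q_i,u_i,d_i,\ell_i,e_i,\nu_j$, the allowed entries are
\begin{align}\label{rules}
M_d,\,M_e&:\quad q_i-d_j,\;\ \ell_i-e_j\in\{0,1\},\nonumber\\
M_u,\,m_D&:\quad u_j-q_i,\;\ \nu_j-\ell_i\in\{0,1\},\\
M_R&:\quad \nu_i+\nu_j\in\{0,\pm s\}.\nonumber
\end{align}

A model is a charge assignment, up to permutations of flavors and $\Phi_1\leftrightarrow\Phi_2$. If all $\nu_j$ vanish, the value of $s$ does not affect the Yukawa sector. We then count the two values as one model, following Ref.~\cite{OPS}.

\section{Procedure for finding anomaly-free solutions}\label{s:Proc}

We call an anomaly-free model valid if, for some choice of couplings,
\begin{itemize}
\item[(i)] $M_u$, $M_d$, $M_e$ and $M_R$ are non-singular;
\item[(ii)] $\det[H_u,H_d]\neq0$;
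\item[(iii)] $\det[H_e,H_\nu]\neq0$.
\end{itemize}
For $N=2$ these are the requirements of Refs.~\cite{NOPS,OPS}. Once they hold for one choice of couplings, they hold for generic ones. The determinants in (ii) and (iii) are non-zero exactly when both spectra are non-degenerate and the Jarlskog invariant $J$ is non-zero \cite{Jarlskog}. In particular, the mixing matrix can have no vanishing entry, and $M_\nu$ has rank at least two.

\subsection{The anomaly conditions}

With sums running over flavors, the conditions are
\begin{align}
&\textstyle\sum(2q-u-d)=0,\qquad \sum(3q+\ell)=0,\label{an1}\\
&\textstyle\sum(q+3\ell-8u-2d-6e)=0,\label{an2}\\
&\textstyle\sum(q^2-\ell^2-2u^2+d^2+e^2)=0,\label{an3}\\
&\textstyle\sum(6q^p+2\ell^p-3u^p-3d^p-e^p)=\sum\nu^p,\label{an4}
\end{align}
for $p=1,3$. By (i), the singlets can be ordered so that $q_i-d_i$, $u_i-q_i$ and $\ell_i-e_i$ are all 0 or 1. Let $k_d$, $k_u$, $k_e$ count how often the value 1 occurs. Equations~\eqref{an1} and \eqref{an2} give $k_d=k_u$ and $6k_e=8k_u-2k_d$, so the three numbers have a common value $k$. Exchanging the doublets sends $k$ to $3-k$, and we take $k\in\{0,1\}$. What remains of these equations is
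\begin{equation}\label{mean}
\bar q=-\bar\ell/3,
\end{equation}
where a bar denotes the flavor average.

For $k=0$ we have $u=d=q$ and $e=\ell$. Equation~\eqref{an3} holds identically, and Eq.~\eqref{an4} becomes
\begin{equation}\label{master0}
\textstyle\sum\nu^p=\sum\ell^p,\qquad p=1,3.
\end{equation}

For $k=1$, one singlet of each kind is displaced from its doublet. If these doublets have charges $a$, $b$, $c$, the displaced $d_R$, $u_R$, $e_R$ have charges $a-1$, $b+1$, $c-1$. Equation~\eqref{an3} reduces to $a+2b+c=0$. Using this, the left side of Eq.~\eqref{an4} for $p=3$ exceeds $\sum\ell^3$ by
\begin{equation}
9(a^2-b^2-a-b)+3c^2-3c+1=3t^2+3t+1,
\end{equation}
with $t=-2a-b$. Now define
\begin{equation}
\rho=a-b,\qquad \kappa=a+2b-\textstyle\sum q .
\end{equation}
Both are invariant under a common shift of the quark charges, and Eq.~\eqref{mean} merely fixes that shift. The other conditions are then equivalent to
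\begin{align}
\bar\ell-c&=\kappa,\label{kappa}\\
\textstyle\sum\nu^p&=\textstyle\sum\ell^p+(t+1)^p-t^p,\quad t=c-\rho,\label{master1}
\end{align}
for $p=1,3$. The quarks thus affect the leptons only through $k$, $\rho$ and $\kappa$.

\subsection{The charged fermions}\label{s:charged}

Call two quark doublets, or two lepton doublets, \emph{neighbors} if their charges differ by $0$ or $\pm1$. By Eq.~\eqref{rules}, only neighbors can couple to the same singlet. An off-diagonal entry of $H_{d,u,e}$ therefore vanishes between non-neighbors. For $k=1$, the entry between charges $x$ and $x+1$ also vanishes in
\begin{equation}\label{cut}
H_d\ \text{if}\ a=x,\quad H_u\ \text{if}\ b=x+1,\quad H_e\ \text{if}\ c=x,
\end{equation}
provided that only one doublet carries the charge $a$, $b$ or $c$ in question. There are no other restrictions: every positive definite matrix with these zeros can be obtained (Appendix~\ref{app}).

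Three doublets are \emph{connected} if they cannot be divided into two groups with no neighbors across the division. Up to a shift, their charges are then
\begin{equation}\label{conn}
(0,0,0),\quad(0,0,1),\quad(0,1,1)\quad\text{or}\quad(0,1,2).
\end{equation}
We call the last pattern a \emph{chain}.

The quark doublets must be connected, since otherwise $H_u$ and $H_d$ are simultaneously block diagonal. For $k=0$, the patterns in Eq.~\eqref{conn} are the textures Q2, Q3, Q4 and Q1 of Ref.~\cite{OPS}, in that order. For $k=1$, the first three patterns allow $1+4+4$ choices of $(a,b)$. In the chain, Eq.~\eqref{cut} makes a basis vector an eigenvector of $H_d$ unless $a=2$, and of $H_u$ unless $b=0$. If both happen, the CKM matrix has a zero entry. This leaves five choices. The resulting 14 textures are listed in Tab.~\ref{tab:Q}, where no two have the same $(\rho,\kappa)$.

\begin{table}[t]
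\begin{tabular}{lccc|lccc}
\hline
 &$q$&$(a,b)$&$(\rho,\kappa)$& &$q$&$(a,b)$&$(\rho,\kappa)$\\
\hline\hline
Q5 &000&$(0,0)$&$(0,0)$ &Q12&011&$(0,1)$&$(-1,0)$\\
Q6 &001&$(1,0)$&$(1,0)$ &Q13&001&$(1,1)$&$(0,2)$\\
Q7 &012&$(2,0)$&$(2,-1)$&Q14&012&$(1,0)$&$(1,-2)$\\
Q8 &011&$(1,0)$&$(1,-1)$&Q15&012&$(2,1)$&$(1,1)$\\
Q9 &001&$(0,1)$&$(-1,1)$&Q16&012&$(2,2)$&$(0,3)$\\
Q10&011&$(1,1)$&$(0,1)$ &Q17&011&$(0,0)$&$(0,-2)$\\
Q11&001&$(0,0)$&$(0,-1)$&Q18&012&$(0,0)$&$(0,-3)$\\
\hline
\end{tabular}
\caption{Quark textures with $k=1$, before the shift fixed by Eq.~\eqref{mean}. Labels up to Q10 follow Ref.~\cite{OPS}. Q13 and Q17 are the BGL textures with FCNCs in the down and up sector, respectively.}
\label{tab:Q}
\end{table}

\subsection{The neutrinos}\label{s:nu}

We need three facts about the neutrino sector. First, every valid model has
\begin{equation}\label{cong}
\ell_i+\ell_j\in s\mathbb Z\quad\text{for all }i,j.
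\end{equation}
Indeed, a non-zero term in $\det M_R$ gives $2\sum\nu\in s\mathbb Z$. A non-zero term in the $(m,n)$ cofactor gives $2\sum\nu-\nu_m-\nu_n\in s\mathbb Z$. Since $1\in s\mathbb Z$, it follows that $(M_\nu)_{ij}\ne0$ requires $\ell_i+\ell_j\in s\mathbb Z$. Both $H_\nu$ and $H_e$ thus vanish between doublets whose charges differ modulo $s$. By (iii) all $\ell_i$ agree modulo $s$, and $M_\nu\neq0$ then gives Eq.~\eqref{cong}.

Second, if $m_D$ has rank two, the lepton doublets are connected. Otherwise $H_e$ and $m_Dm_D^\dagger$ are simultaneously block diagonal. The massless neutrino spans the kernel of the latter and lies in one block, so the PMNS matrix has a zero entry.

Third, let $D_j$ denote the columns of $m_D$. Suppose that no doublet couples to two different $\nu_R$, and that two of the $\nu_R$ enter $M_R$ only through their mutual entry. The columns are then orthogonal, and this pair contributes a term $D_1D_2^T+D_2D_1^T$ to $M_\nu$, up to a factor. This gives two equal masses and violates (iii).

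\section{Anomaly-free models}\label{s:Models}

As $m_D$ has rank at least two, we can label the fields so that
\begin{equation}\label{match}
\nu_j=\ell_j+\epsilon_j,\qquad\epsilon_j\in\{0,1\},\qquad j=1,2.
\end{equation}
Recall also that $\sum\nu=\sum\ell+k$.

\subsection{Two right-handed neutrinos}\label{s:N2}

Here $\ell_3=\epsilon_1+\epsilon_2-k$. The doublets are connected, so all lepton charges are integers. If neither $\nu_j$ vanished, $M_R$ would be purely off-diagonal and $|\nu_1-\nu_2|\ge2$. The third fact of Sec.~\ref{s:nu} excludes this. Hence $\nu=(0,n)$, with $n\in\{0,\pm1\}$ by (i), and $s=1$ if $n\neq0$.

For $k=0$, Eq.~\eqref{master0} gives
\begin{equation}
\textstyle(\sum\ell)^3-\sum\ell^3=3\prod_{i<j}(\ell_i+\ell_j)=0 .
\end{equation}
Thus $\ell=(x,-x,n)$ with $x\ge0$. This is connected only for $x=0$, or for $x=1$ and $n=0$.

For $k=1$, Eq.~\eqref{kappa} makes $\sum\ell=n-1$ a multiple of three, so $n=1$. Then $\ell=(0,0,0)$ or $(-1,0,1)$, and $\kappa=-c$. The cubic condition is $t(t+1)=0$, so $\rho=c$ or $c+1$.

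\begin{table}[t]
\begin{tabular}{lccccl}
\hline
Leptons&$k$&$\ell$&$c$&$\nu$&Quarks\\
\hline\hline
E1&0&$(0,0,1)$&--&$(0,1)$&Q1--Q4\\
E6&0&$(-1,0,1)$&--&$(0,0)$&Q1--Q4\\
E7&0&$(0,0,-1)$&--&$(0,-1)$&Q1--Q4\\
E8&0&$(0,0,0)$&--&$(0,0)$&Q1--Q4\\
E2&1&$(0,0,0)$&$0$&$(0,1)$&Q5, Q6\\
E3&1&$(-1,0,1)$&$1$&$(0,1)$&Q7, Q8\\
E4&1&$(-1,0,1)$&$0$&$(0,1)$&Q5, Q6\\
E5&1&$(-1,0,1)$&$-1$&$(0,1)$&Q9, Q10\\
\hline
\end{tabular}
\caption{The 24 models with $N=2$. The rows E1--E6 are the 16 models of Ref.~\cite{OPS}.}
\label{tab:N2}
\end{table}

This gives the 24 models in Tab.~\ref{tab:N2}. The eight built on E7 and E8 are absent from Ref.~\cite{OPS}. In E8 all leptons are neutral, a possibility noted without right-handed neutrinos in Ref.~\cite{NOPS}. The texture E7 is flavor dependent:
\begin{gather}
\Pi_1:\begin{pmatrix}\times&\times&0\\ \times&\times&0\\0&0&\times\end{pmatrix},\quad
\Pi_2:\begin{pmatrix}0&0&\times\\0&0&\times\\0&0&0\end{pmatrix},\nonumber\\
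\Sigma_1:\begin{pmatrix}\times&0\\ \times&0\\0&\times\end{pmatrix},\quad
\Sigma_2:\begin{pmatrix}0&0\\0&0\\ \times&0\end{pmatrix},\\
A:\begin{pmatrix}\times&0\\0&0\end{pmatrix},\quad
B:\begin{pmatrix}0&\times\\ \times&0\end{pmatrix},\quad C=0.\nonumber
\end{gather}
It is not a relabelling of E1, whose $\Sigma_2$ has two entries. Combined with Q2, it gauges the known symmetry $B-3L_\tau$ \cite{Ma}, up to the naming of flavors.

\subsection{Three right-handed neutrinos, $m_D$ of rank two}\label{s:rank2}

For $N=3$ we have $\nu_3=\ell_3+\epsilon_3$, with $\epsilon_3=k-\epsilon_1-\epsilon_2$. Suppose that the charges force $\det m_D=0$. Then $\epsilon_3<0$, and up to relabelling
\begin{equation}
\epsilon=(1,0,-1),\quad(1,1,-2)\quad\text{or}\quad(1,1,-1).
\end{equation}
The doublets are connected, so $\nu_3$ either lies below all $\ell_i$ or equals $\ell_1$ or $\ell_2$.

In the first case $D_3=0$. The upper $2\times2$ block of $M_R^{-1}$ must then be non-singular, and its determinant is $(M_R)_{33}/\det M_R$. Hence $\nu_3\ge-\frac12$ and all $\ell_i\ge\frac12$, so that $\nu_1\ge\frac32$ and $\nu_2\ge\frac12$. A non-singular $M_R$ now requires $\nu=(\frac32,\frac12,-\frac12)$. This implies $k=0$ and $\ell=(\frac12,\frac12,\frac12)$, which violates Eq.~\eqref{master0}.

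In the second case, $\epsilon=(1,1,-2)$ makes $\nu$ a permutation of $\ell$, so the rank is three. If $\epsilon_3=-1$ and $\nu_3=\ell_j$ with $\epsilon_j=1$, then $\nu_j=\ell_3$ and the rank is again three. There remains $\epsilon=(1,0,-1)$ with $\nu_3=\ell_2\ne\ell_1$. Equation~\eqref{master0} reads $(\ell_1+\ell_3)(\ell_1-\ell_3+1)=0$, so
\begin{equation}
\ell=(-\ell_3,\ell_3-1,\ell_3),\qquad\nu=(1-\ell_3)(1,-1,-1).
\end{equation}
Connectedness allows $\ell_3=1,0,-\frac12$, and $M_R$ is singular for the last two values. We are left with
\begin{equation}\label{rank2}
k=0,\qquad\ell=(-1,0,1),\qquad\nu=(0,0,0).
\end{equation}
With Q1--Q4, this gives four models.

\subsection{Three right-handed neutrinos, $m_D$ of rank three}\label{s:rank3}

Now Eq.~\eqref{match} can be arranged for $j=3$ as well, with $\sum\epsilon_j=k$. For this class we multiply all charges by $h=2/s$, so that
\begin{equation}\label{units}
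X_S=2,\qquad X_{\Phi_2}=h\in\{2,4\}.
\end{equation}
Neighbors then differ by $0$ or $\pm h$. By Eq.~\eqref{cong}, all $\ell_i$ and $\nu_j$ are integers of the same parity, and $(M_R)_{ij}$ is allowed when $|\nu_i+\nu_j|\le2$.

The matrix $M_R$ can be non-singular if and only if, in some order,
\begin{equation}\label{zxy}
\nu=(z,x,y),\qquad|z|\le1,\qquad x+y\in\{0,\pm2\}.
\end{equation}
This is immediate if the identity or a transposition contributes to the determinant. If a three-cycle contributes, all pair sums lie in $\{0,\pm2\}$. The three charges cannot then all have modulus two or more, since two would share a sign, and Eq.~\eqref{zxy} follows again.

Suppose that $z$ shares neither an entry of $M_R$ nor a doublet with $x$ or $y$. Then $|x|,|y|\ge3$ and $|x-y|\ge6$, and the third fact of Sec.~\ref{s:nu} excludes the model. We may therefore assume
\begin{equation}\label{xlist}
x\in\{-z,\ -z\pm2,\ z\pm h\}.
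\end{equation}
Up to order and overall sign, Eqs.~\eqref{zxy} and \eqref{xlist} have the 15 solutions listed in Tab.~\ref{tab:k0}. The first ten arise for both values of $h$, the eleventh only for $h=2$, and the last four only for $h=4$.

\begin{table}[t]
\begin{tabular}{ccc}
\hline
$\quad\pm\nu\quad$&$\quad h=2\quad$&$\quad h=4\quad$\\
\hline\hline
$(0,0,0)^*$&P0 (a)&same model\\
$(0,0,2)$&P0 (a)&P1 (b3)\\
$(0,2,-2)^*$&P0 (c1)&P0 (b2)\\
$(0,2,-4)$&P1 (b4)&P5 (b6)\\
$(1,1,1)$&P0 (a)&P0 (a)\\
$(1,1,-1)$&P0 (a)&P0 (b1)\\
$(1,1,-3)$&P1 (b3)&P0 (a)\\
$(1,-1,3)$&P0 (c1)&P2 (b5)\\
$(1,-3,3)$&P5 (b6)&P1 (b4)\\
$(1,-3,5)$&--&P0 (c1)\\
$(1,3,-5)$&P5 (b6)&--\\
$(0,4,-4)^*$&--&P0 (c1)\\
$(0,4,-6)$&--&P5 (b6)\\
$(1,5,-5)$&--&P5 (b6)\\
$(1,5,-7)$&--&P5 (b6)\\
\hline
\end{tabular}
\caption{Lepton sectors with three massive neutrinos and $k=0$, in the units of Eq.~\eqref{units}. Here $\ell=e=\nu$. The two signs give different models, except in starred rows. Each entry shows the prediction, defined in Eq.~\eqref{types}, and the case of Sec.~\ref{s:fit3} that establishes it.}
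\label{tab:k0}
\end{table}

For $k=0$ we have $\ell=\nu$. Equation~\eqref{master0} then holds, and any of Q1--Q4 may be used.

For $k=1$, the triple $\ell$ is obtained from $\nu$ by lowering one entry from $w+h$ to $w$. In the original units the cubic condition is $t(t+1)=w(w+1)$, with roots $t=w$ and $t=-1-w$. In the present units, Eqs.~\eqref{kappa} and \eqref{master1} are therefore equivalent to
\begin{equation}\label{lookup}
\kappa=\frac{\bar\ell-c}{h},\qquad
\rho=\frac{c-w}{h}\ \ \text{or}\ \ \frac{c+w}{h}+1 .
\end{equation}
An integer $\kappa$ requires $\sum\nu\equiv h\pmod 3$. This selects six signed triples for $h=2$ and eight for $h=4$. Each has at most three choices of $w$ and three of $c$. We keep those for which $(\rho,\kappa)$ occurs in Tab.~\ref{tab:Q}.

Finally, we discard the assignments in which no two lepton doublets are neighbors. For $k=0$ this is $\nu=\pm(1,-3,5)$ with $h=2$. For $k=1$ the discarded pairs $[\nu;w]$ are
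\begin{align*}
h=2:\ &[0,-2,4;-4],\ [-1,3,-3;-5],\ [1,3,-5;-1],\\
h=4:\ &[1,-3,3;-7],\ [1,5,-5;-3],\ [-1,-5,7;-9].
\end{align*}
In all of them $M_e$ and $m_D$ are diagonal, and $M_R$ has at most the entries $zz$, $zx$ and $xy$. Rephasing makes all three matrices real, so (iii) fails.

The results are Tabs.~\ref{tab:k0} and \ref{tab:k1}. For $k=0$ there are $18+24=42$ lepton sectors and hence 168 models. For $k=1$ there are $33+16=49$ models. Together with Eq.~\eqref{rank2}, the total for $N=3$ is
\begin{equation}
168+49+4=221 .
\end{equation}
This is consistent with the footnote of Ref.~\cite{OPS}. As a sharper check, Q13 occurs exactly three times, with the charges of the models $\nu$BGL-I, IIa and IIb of Ref.~\cite{nuBGL}. The other BGL texture Q17 does not occur for $N=2$ or $3$, and neither does Q18.

\begin{table*}[t]
\begin{tabular}{ccclc}
\hline
$\ h\ $&$\nu$&$\ell$&$c$: quark textures, prediction&Case\\
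\hline\hline
2&$(0,0,2)$&$(0,0,\un{0})$&$0$: Q5, Q6, P0&a\\
 &&$(\un{-2},0,2)$&$-2$: Q9, Q10, P0;\quad $0$: Q5, Q6, P0;\quad $2$: Q7, Q8, P0&c2\\
 &$(0,-2,4)$&$(0,-2,\un{2})$&$-2$: Q15, P1;\quad $0$: Q12, P1;\quad $2$: Q11, P0&c4\\
 &&$(\un{-2},-2,4)$&$-2$: Q9, Q10, P1&b4\\
 &$(-1,-1,1)$&$(-1,-1,\un{-1})$&$-1$: Q5, P0&a\\
 &&$(\un{-3},-1,1)$&$-3$: Q10, P0;\quad $-1$: Q6, Q12, P0;\quad $1$: Q7, Q11, P0&c2\\
 &$(1,1,-3)$&$(\un{-1},1,-3)$&$-3$: Q9, P1;\quad $-1$: Q5, P0;\quad $1$: Q8, P0&c3\\
 &&$(1,1,\un{-5})$&$-5$: Q13, P1\quad($\nu$BGL-I)&b3\\
 &$(-1,3,-3)$&$(-1,\un{1},-3)$&$-3$: Q10, P4;\quad $-1$: Q6, Q12, P5;\quad $1$: Q7, Q11, P3&c5\\
 &&$(\un{-3},3,-3)$&$-3$: Q10, P5;\quad $3$: Q14, P5&b6\\
 &$(1,3,-5)$&$(1,\un{1},-5)$&$1$: Q7, Q11, P5&b6\\
 &&$(1,3,\un{-7})$&$-7$: Q16, P5&b6\\
\hline
4&$(0,0,-2)$&$(0,0,\un{-6})$&$-6$: Q10, P1&b3\\
 &$(0,2,-4)$&$(0,\un{-2},-4)$&$-2$: Q5, P5&b6\\
 &$(0,4,-6)$&$(0,4,\un{-10})$&$-10$: Q13, P5\quad($\nu$BGL-IIa)&b6\\
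 &$(1,1,-1)$&$(1,1,\un{-5})$&$-5$: Q10, P0&b1\\
 &&$(\un{-3},1,-1)$&$-1$: Q5, P0&b1\\
 &$(-1,-1,3)$&$(-1,-1,\un{-1})$&$-1$: Q5, P0&a\\
 &&$(\un{-5},-1,3)$&$-5$: Q10, P0;\quad $-1$: Q6, P0;\quad $3$: Q7, P0&c2\\
 &$(1,-3,3)$&$(1,-3,\un{-1})$&$-1$: Q5, P1&b4\\
 &&$(\un{-3},-3,3)$&$3$: Q8, P1&b4\\
 &$(1,5,-5)$&$(1,5,\un{-9})$&$-9$: Q13, P5\quad($\nu$BGL-IIb)&b6\\
 &&$(1,\un{1},-5)$&$-5$: Q10, P5&b6\\
 &$(-1,-5,7)$&$(-1,-5,\un{3})$&$-1$: Q12, P5;\quad $3$: Q11, P3&c5\\
 &&$(\un{-5},-5,7)$&$-5$: Q10, P5&b6\\
\hline
\end{tabular}
\caption{The 49 models with $N=3$ and $k=1$, in the units of Eq.~\eqref{units}. The underlined entry is $w$. The charges $e$ follow from $\ell$ by lowering one entry $c$ to $c-h$. The quark charges are $h$ times those of Tab.~\ref{tab:Q}, shifted to satisfy Eq.~\eqref{mean}.}
\label{tab:k1}
\end{table*}

\subsection{Any number of right-handed neutrinos}\label{s:anyN}

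Charges of the SM fields belong to a valid model for some $N$ if and only if the following hold:
\begin{itemize}
\item the quarks have one of the textures Q1--Q18, shifted according to Eq.~\eqref{mean};
\item the charged leptons have the same $k$, and obey Eq.~\eqref{kappa} if $k=1$;
\item the lepton doublets obey Eq.~\eqref{cong}.
\end{itemize}
The right-handed neutrinos can then be chosen so that $M_\nu$ is an arbitrary symmetric matrix.

Necessity was shown in Sec.~\ref{s:Proc}. For sufficiency we use Froggatt--Nielsen messengers \cite{FN}, together with extra fermions that absorb the anomalies, in the spirit of Ref.~\cite{BDS}. We return to the units of Eq.~\eqref{norm}. For each pair $i\le j$, write $\ell_i+\ell_j=ns'$ with an integer $n\ge0$ and $s'=\pm s$. Introduce singlets $F_m$ and $F'_m$, for $m=0,\dots,n$, with charges $\ell_i-ms'$ and $ms'-\ell_i$. Keep only the bare masses $F_mF_m'$, the couplings of $F_m'F_{m+1}$ to $S$ or $S^*$, and the $\Phi_1$ couplings of $F_0$ to doublet $i$ and of $F_n'$ to doublet $j$. The $F$--$F'$ mass matrix is bidiagonal and non-singular. Integrating these fields out contributes only to $(M_\nu)_{ij}=(M_\nu)_{ji}$, with an arbitrary coefficient.

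The messengers do not contribute to $\sum\nu$ or $\sum\nu^3$. The required value of $\sum\nu$ is a multiple of $s/2$ by Eq.~\eqref{cong}, and we supply it with Majorana singlets of charge $\pm s/2$. This leaves a rational deficit $R$ in $\sum\nu^3$. Four more singlets with charges $s/2\pm y$ and $-s/2\pm y'$ become massive in pairs. They add nothing to $\sum\nu$ and $3s(y^2-y'^2)$ to $\sum\nu^3$. Choosing $y-y'=1$ and $y+y'=R/(3s)$ completes the model.

In particular, all 18 quark textures occur for some $N$. For $k=1$ one may take $\ell=(0,0,3\kappa)$ and $c=0$.

\section{Fitting procedure and predictions}\label{s:Fit}

Masses and mixings determine the pairs $(H_u,H_d)$ and $(H_e,M_\nu)$ up to unitary rotations of the doublets. A fit therefore amounts to finding an orthonormal basis $\{f_i\}$ in which the textures can be realized, as in the weak-basis approach of Ref.~\cite{BLM}. For a chain we call the basis vectors $f_-,f_0,f_+$, in order of increasing charge. Each charged sector then requires $f_+^\dagger Hf_-=0$. By Eq.~\eqref{cut}, $f_-$ must in addition be an eigenvector of $H_e$ if $c$ is the lowest charge, and $f_+$ must be one if $c$ is the middle charge.

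\subsection{The quark sector}

In each of Q1--Q18, at most one of $H_u$ and $H_d$ must have a basis vector as an eigenvector. Outside the chain this is the only condition, and it can always be met. In the chain, choose the relevant end vector to be an eigenvector of that matrix, or of either matrix if there is no such condition. Take the other end vector orthogonal both to it and to its image under the second matrix. All 18 textures thus reproduce arbitrary non-zero quark masses and an arbitrary CKM matrix. In particular, they satisfy (ii).

\subsection{Leptons with one massless neutrino}\label{s:fit2}

Any symmetric matrix of rank two can be written as
\begin{equation}
M_\nu=\psi\chi^T+\chi\psi^T,
\end{equation}
since a binary quadratic form factorizes over $\mathbb C$. For $\nu=(0,\pm1)$, only the $(1,1)$ entry of $M_R^{-1}$ vanishes. We can then reproduce $M_\nu$ with $D_2=\chi$ and $D_1=\psi-\lambda\chi$, for any $\lambda$.

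In E1, E2, E7 and E8, the matrix $H_e$ is unconstrained. So is $m_D$ in E2 and E8. For E1 take $f_3\perp\psi$, and for E7 take $f_3\propto\chi$, both with $\lambda=0$. For E6, and for Eq.~\eqref{rank2}, $M_R$ is unconstrained and the columns need only be orthogonal to $f_+$. Let $f_+$ be the massless state and take $f_-\perp f_+,H_ef_+$. For E3 and E4, let $f_+$ be an eigenvector of $H_e$ that is not orthogonal to $\chi$. Take $f_-\perp f_+,\chi$, and fix $\lambda$ by $D_1\perp f_+$. All these textures therefore fit any lepton masses and mixing with one massless neutrino.

In E5, $f_-$ is a charged-lepton mass eigenstate $\alpha$, and $D_2\perp f_-$. This forces
\begin{equation}\label{E5}
(M_\nu)_{\alpha\alpha}=0 .
\end{equation}
Conversely, if Eq.~\eqref{E5} holds, one of the two factors, say $\chi$, is orthogonal to $f_-$. Take $f_+\propto\chi$ and fix $\lambda$ as before. Equation~\eqref{E5} constrains only one row of the PMNS matrix, and it admits rows without zeros. Any such row can be completed to a unitary matrix with $J\neq0$, so E5 is valid too.

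\subsection{Leptons with three massive neutrinos}\label{s:fit3}

Let $g=M_\nu^{-1}$ and $g(D,D')=D^TgD'$. Then
\begin{equation}
(M_R)_{ij}=-g(D_i,D_j).
\end{equation}
A fit consists of a basis $\{f_i\}$ compatible with $H_e$, and of three independent columns with the allowed supports, such that $g(D_i,D_j)=0$ whenever $|\nu_i+\nu_j|>2$. We show that a fit to data satisfying (iii) exists exactly when one of the following holds, depending on the model:
\begin{align}\label{types}
\text{P0}:&\ \ \text{no relation},\nonumber\\
\text{P1}:&\ \ g_{\alpha\alpha}=0,\nonumber\\
\text{P2}:&\ \ g_{\alpha\alpha}(M_\nu)_{\alpha\alpha}=1,\nonumber\\
\text{P3}:&\ \ f^Tgf=f^Tgg^*gf=f^TgH_ef=0,\\
\text{P4}:&\ \ g_{\alpha\alpha}=(gg^*g)_{\alpha\alpha}=0,\nonumber\\
\text{P5}:&\ \ g_{\alpha\alpha}=(M_\nu)_{\alpha\alpha}=0.\nonumber
\end{align}
Each relation must hold for some flavor $\alpha$ in the charged-lepton mass basis, or, in P3, for some vector $f\ne0$. The only proviso is an inequality in case (b2) below.

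Call $D$ \emph{isotropic} if $g(D,D)=0$. Every complex plane contains a non-zero isotropic vector. Since $g$ is non-singular, it does not vanish on a whole plane. Two independent isotropic vectors $D_x,D_y$ therefore have $g(D_x,D_y)\neq0$. A vector $D_z$ that is $g$-orthogonal to both completes them to a basis, which we call \emph{adapted}. By Eq.~\eqref{zxy}, an adapted basis satisfies all zeros of $M_R$ in every model.

\medskip\noindent
\emph{(a) Connected doublets that do not form a chain.} Either $k=0$, or $k=1$ and all $\ell_i$ are equal. In both cases $H_e$ is unconstrained, and any upper triangular $m_D$ is allowed when the charges are in increasing order. Take an adapted basis and obtain the $f_i$ from it by the Gram--Schmidt process. This gives P0.

\medskip\noindent
\emph{(b) One doublet without neighbors.} This doublet is a mass eigenstate $f_\alpha$, and one column is $D_\alpha\propto f_\alpha$. In every such entry of the tables, $H_e$ is unconstrained on the plane $W=f_\alpha^\perp$, and the corresponding block of $m_D$ is triangular or full. The other two columns $D_1,D_2$ can hence be any basis of $W$. In an orthonormal basis of $W$, put $D_\perp=(g_{\alpha2},-g_{\alpha1})$. This vector is non-zero by (iii), and it spans the part of $W$ that is $g$-orthogonal to $f_\alpha$. Cofactor expansion gives
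\begin{align}
\det g|_W&=(M_\nu)_{\alpha\alpha}\det g,\label{id1}\\
g(D_\perp,D_\perp)&=\left[g_{\alpha\alpha}(M_\nu)_{\alpha\alpha}-1\right]\det g .\label{id2}
\end{align}
Six patterns of zeros occur in $M_R$.
\begin{itemize}
\item[(b1)] No zeros. This gives P0.
\item[(b2)] Zeros $11$, $22$. We need two independent isotropic vectors in $W$, which by Eq.~\eqref{id1} means $(M_\nu)_{\alpha\alpha}\ne0$. No equality is imposed, and we count this as P0.
\item[(b3)] Zero $\alpha\alpha$. This is P1.
\item[(b4)] Zeros $\alpha\alpha$, $1\alpha$, $22$. P1 is necessary. If it holds, $D_1=D_\perp$ is not isotropic by Eq.~\eqref{id2}, so any isotropic $D_2\in W$ completes the fit.
\item[(b5)] Zeros $1\alpha$, $11$. Now $D_1\propto D_\perp$ must be isotropic, which is P2.
\item[(b6)] Zeros $\alpha\alpha$, $11$, $12$, and possibly $2\alpha$. Then $g|_W$ is singular, so P5 is necessary. If it holds, take $D_1$ in the kernel of $g|_W$, and $D_2=D_\perp$, which is not isotropic.
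\end{itemize}

\noindent
\emph{(c) Chains.} We label the columns $D_-,D_0,D_+$ by their partner doublets in Eq.~\eqref{match}. For isotropic $f$, the plane $T(f)=\{D:g(f,D)=0\}$ contains $f$ and has the normal $(gf)^*$.

(c1) For $k=0$ the supports are $D_-\propto f_-$, $D_0\perp f_+$ and $D_+\perp f_-$, and $z$ is the middle charge. Two conics in the complex projective plane always meet, so there is a unit vector with
\begin{equation}
g(f_-,f_-)=g(f_-,H_ef_-)=0 .
\end{equation}
Let $f_+$ be the unit normal of $T(f_-)$. It is orthogonal to $f_-$ and to $H_ef_-$. Choose an isotropic $D_+\perp f_-$ and complete the adapted basis. Then $D_0\in T(f_-)$, as required. This gives P0.

(c2) If $w$ is the lowest charge, take $D_-=f_-$ and $D_0=f_0$. It suffices to find an isotropic $D_+\perp f_-$ that is not proportional to $f_0$. Choose the required end vector (either one, if $c$ is highest) to be an eigenvector of $H_e$. Take $f_0$ orthogonal to it and not isotropic. Any isotropic vector orthogonal to $f_-$ then works, which gives P0.

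(c3) If $w$ is the middle charge, $D_-\propto f_-$ and the other columns span $f_-^\perp$. The only condition from $M_R$ is that $f_-$ be isotropic. For the lowest $c$ this is P1. Otherwise, choose $f_+$ to be an eigenvector of $H_e$ and $f_-$ an isotropic vector orthogonal to it. This gives P0.

(c4) If $w$ is the highest charge, $D_\pm\propto f_\pm$ are both isotropic and $D_0\perp f_+$. For $\nu=(0,-2,4)$ the remaining zero is $g(D_0,f_+)=0$. It is solved by $D_0=f_0+\lambda f_-$, because $g(f_-,f_+)\neq0$. For the lowest or middle $c$, one end vector is a mass eigenstate and the other is any isotropic vector orthogonal to it. This gives P1.

For the highest $c$ we need isotropic vectors with $f_+^\dagger f_-=f_+^\dagger H_ef_-=0$. In coordinates where $g$ is the unit form,
\begin{equation}
\phi(\xi)=\left(\xi_1^2-\xi_2^2,\ i(\xi_1^2+\xi_2^2),\ 2\xi_1\xi_2\right)
\end{equation}
is isotropic and non-zero for all $\xi\ne0$. Put $f_-\propto\phi(\xi)$ and $f_+\propto\phi(\eta^*)$. The two conditions are binary quadratics in $\eta$, with coefficients quadratic in $\xi$. Their resultant is homogeneous of degree eight in $\xi$, so it vanishes at some $\xi\neq0$. A common root $\eta\ne0$ then exists, which gives P0.

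(c5) The other two chains in which $w$ is highest have the zero $g(f_-,D_0)=0$. A zero $g(D_0,f_+)=0$, if present, is solved as in (c4). Now $f_-$ and $f_0$ must span $T(f_-)$, so $f_+\propto(gf_-)^*$. Isotropy of the two end vectors becomes
\begin{equation}
f_-^Tgf_-=f_-^Tgg^*gf_-=0 .
\end{equation}
For the highest $c$, adding $f_+^\dagger H_ef_-=0$ gives P3. For the lowest $c$ we have $f_-=f_\alpha$, which gives P4. For the middle $c$, $f_+=f_\alpha$ is isotropic and $f_-$ lies in the kernel of $g|_W$. By Eq.~\eqref{id1} this is P5.

\medskip
It remains to check that each relation is compatible with (iii). Write $M_\nu=U\,\mathrm{diag}(m_i)\,U^T$, with $U$ the PMNS matrix. Then P4 and P5 state that $\sum_iU_{\alpha i}^2m_i^n=0$ for $n=-1,-3$ and for $n=-1,1$, respectively. For cyclic $(i,j,l)$, the solutions are
\begin{align}
\text{P4}:&\quad U_{\alpha i}^2\propto m_i^3\,(m_j^2-m_l^2),\label{P4}\\
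\text{P5}:&\quad U_{\alpha i}^2\propto m_i\,(m_j^2-m_l^2).\label{P5}
\end{align}
For distinct masses these rows have no zeros, so $J\neq0$ is possible. Since P4 implies P1, and also P3 with $f=f_\alpha$, the same holds for those relations. A solution of P2 with $J\ne0$ is given in Sec.~\ref{s:comp3}. Every listed model is therefore valid.

\section{Comparing the models}\label{s:Comp}

We use the NuFIT~6.0 results that include Super-Kamiokande atmospheric data \cite{NuFIT}, and define $r=\Delta m_{21}^2/|\Delta m_{31}^2|$. For both normal ordering (NO) and inverted ordering (IO), the $3\sigma$ ranges imply
\begin{gather}
0.16<\sqrt r<0.19,\qquad |U_{\mu3}|^2,\,|U_{\tau3}|^2>0.4,\nonumber\\
|U_{e1}/U_{e2}|^2>1.8,\qquad|U_{e3}/U_{e2}|^2<0.1 .\label{data}
\end{gather}

\subsection{Two right-handed neutrinos}

By Sec.~\ref{s:Fit}, 22 of the 24 models reproduce all measured masses and mixings exactly, for NO as well as IO. The preference of these textures for IO in the scan of Ref.~\cite{OPS} is therefore not a consequence of the symmetry. Neither is the failure of model A2 (E1 with Q2) in the quark fit there.

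The two E5 models obey Eq.~\eqref{E5}, a known texture \cite{GSG,BFJ}. For NO it requires $|U_{\alpha3}/U_{\alpha2}|^2=\sqrt r$, which Eq.~\eqref{data} excludes. For IO it requires $|U_{\alpha1}/U_{\alpha2}|=(1+r)^{1/4}$, which excludes $\alpha=e$. For $\alpha=\mu,\tau$, the triangle inequality bounds this ratio by $\tan(\theta_{12}+\omega)$, with $\tan\omega=\sin\theta_{13}\max(\tan\theta_{23},\cot\theta_{23})$. At the best-fit $\theta_{13}$ and $\theta_{23}$ this demands $\sin^2\theta_{12}\ge0.34$, whereas JUNO reports $0.3092\pm0.0087$ \cite{JUNO}. These two models are thus disfavored.

\subsection{Three right-handed neutrinos}\label{s:comp3}

The relation P5 combines a texture zero with a vanishing minor, a class of matrices studied in Ref.~\cite{Dev}. It can be excluded directly. Equation~\eqref{P5} gives, for either ordering and any lightest mass,
\begin{align}
\left|U_{\alpha3}/U_{\alpha2}\right|^2&=r\,\frac{m_3}{m_2}\le\sqrt r,\\
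\left|U_{\alpha1}/U_{\alpha2}\right|^2&=\frac{m_1|\Delta m_{32}^2|}{m_2|\Delta m_{31}^2|}\le1+r .
\end{align}
The first bound contradicts Eq.~\eqref{data} for $\alpha=\mu,\tau$, and the second does so for $\alpha=e$. All 61 models of type P5 are ruled out, including $\nu$BGL-IIa and IIb.

The relation P4, in contrast, can be satisfied. Take NO with the best-fit values $\Delta m_{21}^2=74.9\,\mathrm{meV}^2$ and $\Delta m_{31}^2=2513\,\mathrm{meV}^2$, and choose $m_1=11$~meV. Then $m_2\simeq14.0$~meV and $m_3\simeq51.3$~meV, and Eq.~\eqref{P4} for $\alpha=\mu$ gives
\begin{equation}\label{bench}
p_i\equiv|U_{\mu i}|^2\simeq(0.160,\ 0.340,\ 0.500).
\end{equation}
With the best-fit values $\sin^2\theta_{12}=0.308$ and $\sin^2\theta_{13}=0.02215$, this corresponds to $\sin^2\theta_{23}\simeq0.51$ and $\delta_{\rm CP}\simeq271^\circ$. Both lie in their $3\sigma$ ranges, $0.435$--$0.585$ and $124^\circ$--$364^\circ$. The signs in Eq.~\eqref{P4} fix the Majorana phases. The same point satisfies P3, as well as the well-known vanishing-minor condition P1 \cite{LC}.

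For P2 we keep this point and vary only the Majorana phases, writing $U_{\mu i}^2=p_ie^{i\varphi_i}$ with $\varphi_2=0$. We need $G=1$, where
\begin{equation}
G=\Big(\sum_ip_im_ie^{i\varphi_i}\Big)\Big(\sum_j\frac{p_j}{m_j}e^{-i\varphi_j}\Big).
\end{equation}
With $p_i\propto m_i^3|m_j^2-m_l^2|$ one finds
\begin{equation}
\mathrm{Im}\,G\propto\frac{\sin\varphi_1}{m_3^2}+\mathrm{Im}\left(\zeta e^{-i\varphi_3}\right),\quad
\zeta=\frac1{m_1^2}+\frac{e^{i\varphi_1}}{m_2^2}.
\end{equation}
Hence $G$ is real along the path
\begin{equation}
\varphi_3=\arg\zeta+\arcsin\frac{\sin\varphi_1}{m_3^2|\zeta|},\qquad0\le\varphi_1\le\pi .
\end{equation}
The path is well defined and continuous, because $\mathrm{Re}\,\zeta>0$ and $|\zeta|\ge\sin\varphi_1/m_2^2$. At its two ends $\varphi_3=0$, and $G\simeq1.56$ and $0.56$, respectively. Therefore $G=1$ at some point in between.

Table~\ref{tab:count} summarizes the outcome.

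\begin{table}[t]
\begin{tabular}{lrrrc}
\hline
Prediction&$\ k=0$&$\ k=1$&\ Total&\ Fits the data\\
\hline\hline
One massless $\nu$&4&0&4&yes\\
P0&80&23&103&yes\\
P1&32&9&41&yes\\
P2&8&0&8&yes\\
P3&0&3&3&yes\\
P4&0&1&1&yes\\
P5&48&13&61&no\\
\hline
\end{tabular}
\caption{The 221 models with $N=3$, grouped by their prediction for masses and mixings.}
\label{tab:count}
\end{table}

\section{Conclusions}\label{s:Concl}

Once all charged fermions are massive, the anomaly conditions of a $U(1)'$ 2HDM tie the quarks to the leptons through only three integers. This makes an analytic classification possible. There are 24 models with two right-handed neutrinos, eight more than previously known, and 221 with three. Of these, 22 and 160 reproduce the observed masses and mixings, while two are disfavored and 61 are excluded. The single model of type P4 is especially predictive, since its neutrino masses determine a full row of the PMNS matrix.

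These are tree-level statements about masses and mixings. We have not evaluated the flavor and collider limits on the $Z'$ and the new scalars, nor imposed cosmological bounds on the neutrino masses. For $N\ge4$ we have found which SM charges are possible, but not the smallest $N$ that each of them needs.

\appendix

\section{Reconstructing the mass matrices}\label{app}

Let $H$ be positive definite, with the zeros that Sec.~\ref{s:charged} prescribes for $H_d$. We construct an allowed $M_d$ with $M_dM_d^\dagger=H$. The argument for $M_e$ is identical, and that for $M_u$ follows by reversing the sign of all charges.

Treat each connected group of doublets separately, ordered by increasing charge. Write $H=LL^\dagger$, with $L$ the lower triangular Cholesky factor. Column $j$ of $L$ is supported on the charges $q_j$ and $q_j+1$. Only the chain needs checking, and there $H_{31}=0$ gives $L_{31}=0$. For $k=0$ we can thus take $M_d=L$.

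For $k=1$, it suffices that one column with $q_j=a$ be supported on the charge $a$ alone. If only one doublet has charge $a$, this follows from Eq.~\eqref{cut}. If no doublet has charge $a+1$, it is automatic. The remaining case is $q=(a,a,a+1)$. There, a unitary rotation of the first two columns removes $L_{31}$ and leaves $LL^\dagger$ unchanged.

\end{document}
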